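\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Fact}{\mathsf{Fact}}
\newcommand{\vect}{\mathsf{vect}}
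\newcommand{\Cech}{\check{\mathrm C}}
\newcommand{\hodgcat}{\operatorname{Ho}(\text{\rm dg-cat}_k)}

\title[Kernels for equivariant factorizations]{Kernels for equivariant factorizations via residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We give a short proof of the theorem of Ballard, Favero and Katzarkov that continuous functors between dg-categories of equivariant factorizations are themselves equivariant factorizations. The central point is that exterior products generate. We prove this by showing that an object orthogonal to them has acyclic fibers at all points, closed or not, where both potentials vanish. The argument uses neither singularity categories nor generation theorems for singular schemes.
\end{abstract}

\maketitle

\section{Introduction}

Matrix factorizations were introduced by D. Eisenbud \cite{Eis} to study modules over hypersurface rings. They have since come to be treated much like complexes of sheaves on a variety. In particular, M. Khovanov and L. Rozansky \cite{KR} used factorizations of a difference of potentials as kernels of functors. B. To\"en's derived Morita theory \cite{Toe} makes it possible to ask whether these kernels account for all functors. It supplies an internal Hom in $\hodgcat$, the category of dg-categories with quasi-equivalences inverted, and inside it the dg-category $\mathbf R\!\Hom_c$ of continuous, that is, coproduct-preserving, functors.

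T. Dyckerhoff \cite{Dyc} answered the question for isolated singularities, and A. Polishchuk and A. Vaintrob \cite{PV2} treated graded isolated singularities. For non-isolated singularities, K. Lin and D. Pomerleano \cite{LP} combined D. Orlov's comparison with the singularity category of the zero fiber \cite{Orl} and the generation arguments of R. Rouquier \cite{Rou}; see also the work of V. Lunts and O. Schn\"urer \cite{LS}. A. Preygel \cite{Pre} obtained the result for orbifolds from a K\"unneth theorem for ind-coherent sheaves on the zero fibers. His method was recently adapted to singular Deligne--Mumford stacks by A. Kundu and B. Sreedhar \cite{KS}. The case of arbitrary affine algebraic groups and line bundles is due to M. Ballard, D. Favero and L. Katzarkov \cite{BFK}, and it is our subject here.

To state their theorem, fix a field $k$ of characteristic zero. Let affine algebraic groups $G$ and $H$ act on smooth varieties $X$ and $Y$. Take equivariant line bundles $\cL$ on $X$ and $\cL'$ on $Y$, with invariant sections $w$ and $v$. Write $\Inj(X,G,w)$ for the dg-category of factorizations of $w$ whose components are injective equivariant quasi-coherent sheaves. On the $\gm$-torsor $\op U(\cL)=\underline{\Spec}_X\bigoplus_{n\in\mathbb Z}\cL^n$, the section $w$ becomes a function $f_w$ of weight one. Define $f_v$ on $\op U(\cL')$ in the same way, and let $\gm$ act diagonally on $\op U(\cL)\times\op U(\cL')$. The symbol $\boxplus$ denotes the sum of functions pulled back from the two factors.

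\begin{theorem}[{\cite[Theorem 1.1]{BFK}}]\label{thm: main}
There is an isomorphism in $\hodgcat$,
\begin{multline*}
\mathbf R\!\Hom_c(\Inj(X,G,w),\Inj(Y,H,v))\\
\cong\Inj(\op U(\cL)\times\op U(\cL'),\,G\times H\times\gm,\,(-f_w)\boxplus f_v).
\end{multline*}
\end{theorem}

The difficulty is to show that exterior products generate the right-hand side. In \cite{BFK}, as in the other proofs known to us that allow non-isolated singularities, this is turned into a problem about coherent sheaves on singular schemes. That problem is solved in \cite{BFK} by induction over singular loci, using local cohomology, equivariant normalization and a separate induction for change of group. One may instead quote a K\"unneth theorem for ind-coherent sheaves on stacks \cite{DG}, but that theorem already contains a generation statement for singular schemes.

Our argument is as follows. The condition of being orthogonal to exterior products can be written using tensor products. In that form it passes to filtered colimits, so we may test it on the residue fields of non-closed points. A $K$-valued point of a product factors through $\Spec(K\otimes_kK)$, which is \emph{regular} however singular the potentials are. Over a regular ring, an acyclic complex of flat modules has acyclic fibers, and fibers detect acyclicity. Since field-valued points of a quotient stack are affine morphisms, the groups cause no extra work. This proof of Theorem~\ref{thm: generation} is the contribution of the paper.

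The remaining ingredients are adapted from earlier work, and we include their proofs. Detection of acyclicity by residue fields goes back to H.-B. Foxby \cite{Fox} and A. Neeman \cite{Nee}; see also \cite{Has}. Fibers of factorizations of finite rank were studied in \cite[Section 5]{PV1} and \cite{Hir}. The two lemmas of Section~\ref{sec: fact} follow L. Positselski \cite[Sections 3.6 and 3.11]{Pos}, who credits D. Arinkin for the second. Contracting a factorization by differentiating it is a standard device, and the use of the Euler vector fields of the two torsors comes from \cite{BFK}. \v Cech models of factorization categories on varieties appear in \cite{LP,LS}. With their equivariant analog, duality and the K\"unneth formula become a single strict isomorphism of dg-categories, so no dg-quotients or absolute derived categories are needed.

Beyond textbook material, we quote three results, none of which concerns factorizations: Thomason's equivariant resolution theorem (Theorem~\ref{thm: Thomason}), To\"en's Morita theory (Theorem~\ref{thm: Toen}), and the usual d\'evissage for compact generators (Lemma~\ref{lem: devissage}).

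\section{Background on sheaves over quotient stacks}\label{sec: background}

Varieties are separated and of finite type over $k$. Throughout, $\cX=[X/G]$ is the quotient of a smooth variety by an affine algebraic group. A \newterm{sheaf} on $\cX$ is a $G$-equivariant quasi-coherent sheaf on $X$, and $\Gamma$ denotes the functor of invariant global sections. Vector bundles have finite rank. Unadorned tensor products are over $\cO$, and double complexes are totalized by direct sums. A complex is \newterm{acyclic} if its cohomology vanishes.

\begin{theorem}\label{thm: Thomason}
Every sheaf on $\cX$ is the filtered union of its coherent subsheaves, and every coherent sheaf is a quotient of a vector bundle.
\end{theorem}

\begin{proof}
See \cite[Lemmas 1.4, 2.10 and 2.14]{Tho}. These apply because a smooth variety is normal and has an ample family of line bundles.
\end{proof}

Sheaves thus form a locally Noetherian Grothendieck category. In particular, direct sums of injectives are injective, and $\Gamma$ commutes with filtered colimits. Tensoring with a vector bundle also preserves injectives.

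The diagonal of $\cX$ is affine, so any morphism $t:T\to\cX$ from an affine scheme is affine. Hence $t_*$ is exact, commutes with base change, and satisfies the projection formula for all sheaves. A finite affine open cover of $X$ gives a faithfully flat morphism $u:U\to\cX$ with $U$ an affine scheme. Every sheaf $F$ embeds in $u_*u^*F$, and is a summand of it if $F$ is injective.

\begin{lemma}\label{lem: acyclic injective}
If $N$ is an acyclic complex of injective sheaves, then $\Gamma(N)$ is acyclic.
\end{lemma}

\begin{proof}
Write $\Gamma=\op H^0(X,-)^G$. The functor $\op H^0(X,-)$ to representations of $G$ has an exact left adjoint, so it preserves injectives. Its derived functors are the usual $\op H^j(X,-)$, since on $X$ an injective sheaf is a summand of a direct image from the affine scheme $U\times_{\cX}X$. These vanish for $j>\dim X$. In characteristic zero, $G$ is built by extensions from a linearly reductive group and copies of $\mathbb G_a$, and $\mathbb G_a$ has cohomological dimension one. So $\op H^i(G,-)=0$ for $i>\dim G$. By the Grothendieck spectral sequence, $\mathbf R^c\Gamma=0$ for $c=\dim X+\dim G+1$. For each $m$, the complex $N^{\geq m}$ is an injective resolution of a sheaf, so $\op H^{m+c}(\Gamma(N))=0$.
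\end{proof}

Next we record the relation between a complex of flat modules and its fibers.

\begin{lemma}\label{lem: fibers}
Let $N$ be a possibly unbounded complex of flat modules over a commutative Noetherian ring $R$.
\begin{enumerate}
\item If $N\otimes_R\kappa(\mathfrak p)$ is acyclic for every prime $\mathfrak p$, then $N$ is acyclic.
\item If $R$ is regular of finite dimension and $N$ is acyclic, then $N\otimes_RM$ is acyclic for every module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), suppose not, and choose an ideal $\mathfrak a$ maximal among those for which $N/\mathfrak aN$ is not acyclic. For $a\notin\mathfrak a$, tensor $N$ with
\[
0\to R/(\mathfrak a:a)\xrightarrow{\ a\ }R/\mathfrak a\to R/(\mathfrak a+Ra)\to0.
\]
The third complex is acyclic, so the first is not, and $(\mathfrak a:a)=\mathfrak a$. Thus $\mathfrak a$ is prime and every $a\notin\mathfrak a$ acts invertibly on $\op H^\bullet(N/\mathfrak aN)$. This cohomology therefore equals its localization $\op H^\bullet(N\otimes_R\kappa(\mathfrak a))=0$, a contradiction. For b), use induction on the length of a projective resolution of $M$.
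\end{proof}

Finally, we need a multiplicative model for cohomology.

\begin{definition}\label{def: Cech}
A \newterm{\v Cech algebra} on $\cX$ is a sheaf of dg-$\cO$-algebras $\cC$, in non-negative degrees and not necessarily commutative, with two properties.
\begin{enumerate}
\item Each sheaf $\cC^n$ is the direct image of $\cO$ under a flat morphism from an affine scheme.
\item For each $t:T\to\cX$ with $T$ an affine scheme, and each sheaf $F$ on $T$, the unit $F\to t^*\cC\otimes F$ is a quasi-isomorphism.
\end{enumerate}
For a complex of sheaves $N$, set $\Cech(N):=\Gamma(\cC\otimes N)$.
\end{definition}

The functor $\Cech$ commutes with filtered colimits. By a) and the projection formula, it is exact, meaning that it preserves short exact sequences of complexes.

\begin{lemma}\label{lem: Cech}
\v Cech algebras exist. For any of them, $\Gamma(N)\to\Cech(N)$ is a quasi-isomorphism whenever each term of $N$ is injective or is a direct image from an affine scheme.
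\end{lemma}

\begin{proof}
Take the Amitsur complex $\cC^n=(u_*\cO_U)^{\otimes(n+1)}$, with the cup product
\[
(a_0\otimes\cdots\otimes a_m)(b_0\otimes\cdots\otimes b_n)=a_0\otimes\cdots\otimes a_mb_0\otimes\cdots\otimes b_n.
\]
Property a) holds because the fiber powers of $U$ over $\cX$ are affine schemes, flat over $\cX$. Property b) is exactness of the Amitsur complex of a faithfully flat ring map.

For a single sheaf $N=t_*F$, the second statement is b) together with the projection formula. It passes to summands, hence to injective sheaves. For bounded below $N$ it follows by the usual argument with a first quadrant double complex. A general $N$ is the filtered union of its subcomplexes $N^{\geq m}$.
\end{proof}

\section{Factorizations}\label{sec: fact}

Let $w$ be a section of a line bundle $\cL$ on $\cX$. Consider the sheaf of graded algebras $\cS=\cS_{\cX}:=\bigoplus_{n\in\mathbb Z}\cL^n$, with $\cL$ in degree two.

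\begin{definition}
A \newterm{factorization} of $w$ is a sheaf of graded $\cS$-modules $M=\bigoplus_iM^i$ with an $\cS$-linear endomorphism $d$ of degree one such that $d^2=w$. Factorizations form a dg-category $\Fact(\cX,w)$. The complex $\Hom(M,N)$ consists in degree $n$ of the $\cS$-linear maps of degree $n$, and its differential is the graded commutator with $d$.

We call $M$ \newterm{coherent} or \newterm{flat} if each $M^i$ is so. The full subcategories in which the $M^i$ are vector bundles, respectively injective sheaves, are denoted by $\vect(\cX,w)$ and $\Inj(\cX,w)$.
\end{definition}

Since $M^{i+2}=M^i\otimes\cL$, a factorization amounts to a pair of maps $M^{-1}\to M^0\to M^{-1}\otimes\cL$ whose two composites are $w$. So $\Inj(\cX,w)$ is the category $\Inj(X,G,w)$ of \cite{BFK}, up to sign conventions. Its homotopy category $[\Inj(\cX,w)]$ is triangulated, and has coproducts given by direct sums.

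Potentials add under the tensor product $\otimes_{\cS}$, and a factorization of $0$ is in particular a complex of sheaves. An object $V\in\vect(\cX,w)$ has an $\cS$-linear dual $V^\vee\in\vect(\cX,-w)$. For $M\in\Fact(\cX,w)$, the complex $\sHom(V,M):=V^\vee\otimes_{\cS}M$ satisfies $\Gamma(\sHom(V,M))=\Hom(V,M)$. Its terms are injective, or flat, if those of $M$ are.

Factorizations and closed morphisms of degree zero form an Abelian category, namely that of graded modules over $\cS[d]/(d^2-w)=\cS\oplus\cS d$. Subobjects and exact sequences are taken in this category.

\begin{lemma}\label{lem: resolution}
Every factorization $M$ is the filtered union of its coherent subfactorizations. It also has a finite resolution
\[
0\to P_n\to\cdots\to P_0\to M\to0
\]
by flat factorizations, which can be chosen in $\vect(\cX,w)$ if $M$ is coherent.
\end{lemma}

\begin{proof}
A map of sheaves $F\to M^i$ extends to a morphism from the free module $(\cS\oplus\cS d)\otimes F$, with $F$ placed in degree $i$. Moreover, $M$ is generated by $M^0$ and $M^1$. Theorem~\ref{thm: Thomason} now gives the first statement. It also shows that $M$ is a quotient of a direct sum of objects of $\vect(\cX,w)$, which may be taken finite if $M$ is coherent. Repeat with the kernel. Since $X$ is smooth, the kernel is flat after $\dim X$ steps, and flat coherent sheaves are vector bundles.
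\end{proof}

\begin{definition}
A family of objects of $\vect(\cX,w)$ \newterm{generates} if an object $I\in\Inj(\cX,w)$ is contractible as soon as $\Hom(V,I)$ is acyclic for every $V$ in the family.
\end{definition}

\begin{lemma}\label{lem: vect generates}
The family of all objects of $\vect(\cX,w)$ generates.
\end{lemma}

\begin{proof}
Suppose that $\Hom(V,I)$ is acyclic for all $V\in\vect(\cX,w)$. The functor $\Hom(-,I)$ is exact, so $\Hom(M,I)$ is acyclic for all coherent $M$ by Lemma~\ref{lem: resolution}. By Zorn's lemma, there is a maximal pair consisting of a subfactorization $M\subseteq I$ and a null-homotopy $h$ of its inclusion. If $M\neq I$, choose $M\subsetneq M'\subseteq I$ with $M'/M$ coherent, and let $\iota$ be the inclusion of $M'$ in $I$. The restriction $\Hom(M',I)\to\Hom(M,I)$ is surjective with acyclic kernel. Lift $h$ to $h'$. Then $\iota-dh'$ is a cocycle in the kernel, so it equals $dh''$ with $h''$ in the kernel. The null-homotopy $h'+h''$ of $\iota$ extends $h$, contrary to maximality. Hence $M=I$.
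\end{proof}

\section{Generation by exterior products}\label{sec: generation}

We return to the data of Theorem~\ref{thm: main}, and set
\[
\cX=[X/G],\quad\cY=[Y/H],\quad Z=\op U(\cL)\times\op U(\cL'),\quad\cZ=[Z/(G\times H\times\gm)].
\]
The two preceding sections apply to all three stacks. On $\cZ$ we use the line bundle $\cO(1)$, whose sections are the functions of weight one for $\gm$.

Since $\cX\times\cY=[Z/(G\times H\times\gm^2)]$, the projection $\pi=(p,q):\cZ\to\cX\times\cY$ is a $\gm$-torsor. In particular, it is affine and flat. Local generators of $\cL$ and $\cL'$ are invertible functions of weight one on $Z$. This identifies $p^*\cL$ and $q^*\cL'$ with $\cO(1)$, and $p^*w$, $q^*v$ with $f_w$, $f_v$.

\begin{definition}
The \newterm{exterior product} of $M\in\Fact(\cX,w)$ and $N\in\Fact(\cY,v)$ is
\[
M\boxtimes N:=p^*M\otimes_{\cS}q^*N\in\Fact(\cZ,f_w\boxplus f_v).
\]
\end{definition}

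Let $\boxtimes_k$ denote the ordinary exterior product of graded sheaves, which lives on $\cX\times\cY$. Sorting functions on $Z$ by weight gives $\pi_*\cO(j)=\bigoplus_{m+n=j}\cL^m\boxtimes_k(\cL')^n$, that is, $\pi_*\cS_{\cZ}=\cS_{\cX}\boxtimes_k\cS_{\cY}$. Hence $\pi_*p^*M=M\boxtimes_k\cS_{\cY}$ and $\pi_*q^*N=\cS_{\cX}\boxtimes_kN$. Tensoring these over $\pi_*\cS_{\cZ}$ yields
\begin{equation}\label{eq: box}
\pi_*(M\boxtimes N)=M\boxtimes_kN,
\end{equation}
compatibly with $d$. It follows that $\boxtimes$ is exact in each variable.

\begin{theorem}\label{thm: generation}
The objects $E\boxtimes F$, for $E\in\vect(\cX,w)$ and $F\in\vect(\cY,v)$, form a generating family in $\vect(\cZ,f_w\boxplus f_v)$.
\end{theorem}

\begin{proof}
Let $I\in\Inj(\cZ,f_w\boxplus f_v)$, and suppose that every $\Hom(E\boxtimes F,I)$ is acyclic. Fix a \v Cech algebra on $\cZ$. Let $P\to I$ be the totalization of a finite flat resolution, as in Lemma~\ref{lem: resolution}. For any $V\in\vect(\cZ,f_w\boxplus f_v)$, the maps
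\begin{equation}\label{eq: P and I}
\sHom(V,P)\to\sHom(V,I),\qquad\Cech(\sHom(V,P))\to\Cech(\sHom(V,I))
\end{equation}
are quasi-isomorphisms, because their cones are totalizations of finite exact sequences of complexes.

\smallskip
\emph{Step 1. For all $M\in\Fact(\cX,-w)$ and $N\in\Fact(\cY,-v)$, the complex}
\[
B(M,N):=\Cech\bigl((M\boxtimes N)\otimes_{\cS}P\bigr)
\]
\emph{is acyclic.} By \eqref{eq: P and I} and Lemma~\ref{lem: Cech}, $B(E^\vee,F^\vee)$ is quasi-isomorphic to $\Hom(E\boxtimes F,I)$. This proves the claim when the components of $M$ and $N$ are vector bundles. In each variable, $B$ is exact and commutes with filtered colimits. So Lemma~\ref{lem: resolution} extends the claim first to coherent factorizations and then to all of them.

\smallskip
\emph{Step 2. If $z$ is a point of the scheme $Z$ with $f_w(z)=f_v(z)=0$, then $z^*P$ is contractible.} Let $K$ be the residue field of $z$. Regard $z$ as a morphism $\Spec K\to\cZ$, and put $x=p\circ z$ and $y=q\circ z$. Let $t:T\to\cZ$ be the base change along $\pi$ of
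\[
x\times y:\Spec(K\otimes_kK)\to\cX\times\cY.
\]
The diagonal of $\Spec K$ shows that $z$ factors through $t$. Since $K$ is the fraction field of a smooth $k$-algebra $A$, the ring $K\otimes_kK$ is a localization of the smooth algebra $A\otimes_kA$. The scheme $T$ is a $\gm$-torsor over its spectrum, so $T$ is affine, Noetherian, and regular of finite dimension.

Because $x^*w=0$ and $y^*v=0$, the graded modules
\[
M=\cS_{\cX}\otimes x_*\cO,\qquad N=\cS_{\cY}\otimes y_*\cO,
\]
with $d=0$, are factorizations of $-w$ and $-v$. Base change gives $M\boxtimes N=\cS_{\cZ}\otimes t_*\cO_T$, so $B(M,N)=\Cech(t_*t^*P)$ by the projection formula. By Lemma~\ref{lem: Cech}, this is quasi-isomorphic to $\Gamma(T,t^*P)$. Step 1 therefore says that $t^*P$ is an acyclic complex of flat modules on $T$. By Lemma~\ref{lem: fibers}~b), $z^*P$ is acyclic. An acyclic two-periodic complex of vector spaces has a two-periodic contraction, which proves the claim.

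\smallskip
\emph{Step 3. The factorization $I$ is contractible.} Let $V\in\vect(\cZ,f_w\boxplus f_v)$, and let $z$ be any point of $Z$. Suppose first that $f_w(z)\neq0$. The Euler vector field $\xi$ of the torsor $\op U(\cL)$ satisfies $\xi f_w=f_w$ and $\xi f_v=0$. Trivialize $V$ near $z$ in $Z$, ignoring the group action, so that $d$ becomes an odd matrix of functions. Differentiating $d^2=f_w+f_v$ gives
\[
\xi(d)\,d+d\,\xi(d)=f_w.
\]
Hence $z^*V$ is contractible. The same holds if $f_v(z)\neq0$. At every other point, $z^*P$ is contractible by Step 2.

Thus $z^*\sHom(V,P)=\sHom(z^*V,z^*P)$ is acyclic for all $z\in Z$. By Lemma~\ref{lem: fibers}~a), applied on the affine open subsets of $Z$, the complex of flat sheaves $\sHom(V,P)$ is acyclic. By \eqref{eq: P and I}, so is $\sHom(V,I)$. Then $\Hom(V,I)$ is acyclic by Lemma~\ref{lem: acyclic injective}. As $V$ was arbitrary, Lemma~\ref{lem: vect generates} shows that $I$ is contractible.
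\end{proof}

\section{Module and functor categories for factorizations}\label{sec: Morita}

For a small dg-category $\mathsf A$, let $\op D(\mathsf A)$ be the derived category of right dg-modules. Let $\widehat{\mathsf A}$ be the dg-category of cofibrant right dg-modules, so that $[\widehat{\mathsf A}]\cong\op D(\mathsf A)$. A \newterm{quasi-functor} from $\mathsf A$ to $\mathsf B$ is a dg-functor from $\mathsf A$ to right $\mathsf B$-modules whose values are quasi-isomorphic to representable modules. As in \cite{Toe}, large dg-categories are handled by enlarging the universe. We replace $\vect(\cX,w)$ by a small skeleton.

\begin{theorem}\label{thm: Toen}
Morphisms in $\hodgcat$ correspond to quasi-isomorphism classes of quasi-functors. For small dg-categories $\mathsf A$ and $\mathsf B$, there is an isomorphism in $\hodgcat$,
\[
\mathbf R\!\Hom_c(\widehat{\mathsf A},\widehat{\mathsf B})\cong\widehat{\mathsf A^{\op{op}}\otimes_k\mathsf B}.
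\]
\end{theorem}

\begin{proof}
See \cite[Corollary 1.2 and Theorem 1.4]{Toe}.
\end{proof}

A set of compact objects in a triangulated category is a set of \newterm{compact generators} if only the zero object is right orthogonal to all their shifts.

\begin{lemma}\label{lem: devissage}
Let $\Lambda$ be an exact, coproduct-preserving functor between triangulated categories with coproducts. Suppose that it takes a set of compact generators to a set of compact generators, and is fully faithful on their shifts. Then $\Lambda$ is an equivalence.
\end{lemma}

\begin{proof}
This is the d\'evissage of \cite[Section 4.2]{Kel}. A set of compact generators lies in no proper localizing subcategory \cite[Lemma 2.2.1]{SS}. Apply this to the second variable of $\Hom$, then to the first, and then to the essential image of $\Lambda$.
\end{proof}

\begin{definition}
Let $\cC$ be a \v Cech algebra on $\cX$. The \newterm{\v Cech category} of a family in $\vect(\cX,w)$ is the dg-category $\mathsf A$ whose objects are the members of the family, with
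\[
\Hom_{\mathsf A}(V,V'):=\Cech(\sHom(V,V'))=\Gamma(\cC\otimes\sHom(V,V')).
\]
Composition is given locally by $(c\otimes f)(c'\otimes f')=(-1)^{|f||c'|}cc'\otimes ff'$.
\end{definition}

\begin{proposition}\label{prop: modules}
If $\mathsf A$ is the \v Cech category of a generating family, then $\Inj(\cX,w)\cong\widehat{\mathsf A}$ in $\hodgcat$.
\end{proposition}

\begin{proof}
The formula $\Lambda(M)=\Cech(\sHom(-,M))$ defines a dg-functor from $\Fact(\cX,w)$ to right $\mathsf A$-modules. It is exact, commutes with filtered colimits, and takes a member $V$ of the family to the module represented by $V$.

Choose an injective resolution $\cO\to J$, and let $C$ be its cone. Set $\widetilde V=J\otimes V$, an object of $\Inj(\cX,w)$. We claim that $V\to\widetilde V$ induces quasi-isomorphisms
\begin{equation}\label{eq: tilde}
\Lambda(V)\to\Lambda(\widetilde V),\qquad\Hom(\widetilde V,I)\to\Hom(V,I)\quad\text{for }I\in\Inj(\cX,w).
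\end{equation}
The complex $C$ is the filtered union of the bounded acyclic complexes $\tau_{\leq n}C$. Each $\Lambda(\tau_{\leq n}C\otimes V)$ totalizes a finite exact sequence, so $\Lambda(C\otimes V)$ is acyclic. This treats the first map. For the second, $\Hom(C\otimes V,I)$ is the complex of maps from $C$ to $\sHom(V,I)$. It is acyclic, because a chain map from a bounded below acyclic complex to any complex of injectives is null-homotopic, the homotopy being built one degree at a time.

The functor $\Hom(V,-)$ commutes with direct sums, and the family generates. By \eqref{eq: tilde}, the $\widetilde V$ are therefore compact generators of $[\Inj(\cX,w)]$. The functor
\[
\Lambda:[\Inj(\cX,w)]\to\op D(\mathsf A)
\]
takes them, up to isomorphism, to the representable modules, which are compact generators of $\op D(\mathsf A)$. Under the Yoneda isomorphism $\Hom_{\op D(\mathsf A)}(\Lambda\widetilde V,\Lambda I[n])\cong\op H^n(\Lambda(I)(V))$, its effect on morphisms out of $\widetilde V$ is induced by
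\[
\Hom(\widetilde V,I)\to\Hom(V,I)\to\Cech(\sHom(V,I)).
\]
Both arrows are quasi-isomorphisms, by \eqref{eq: tilde} and Lemma~\ref{lem: Cech}. So $\Lambda$ is an equivalence by Lemma~\ref{lem: devissage}.

Finally, $I\mapsto\Hom(-,\Lambda I)|_{\widehat{\mathsf A}}$ is a quasi-functor from $\Inj(\cX,w)$ to $\widehat{\mathsf A}$, since its value at $I$ is quasi-isomorphic to the module represented by a cofibrant replacement of $\Lambda I$. It induces the equivalence above, so it is an isomorphism in $\hodgcat$.
\end{proof}

Now choose \v Cech algebras $\cC$ on $\cX$ and $\cC'$ on $\cY$. Let $\mathsf A$ and $\mathsf B$ be the \v Cech categories of all of $\vect(\cX,w)$ and $\vect(\cY,v)$.

\begin{lemma}\label{lem: Kunneth}
The dg-algebra $\cC''=p^*\cC^{\op{op}}\otimes q^*\cC'$ is a \v Cech algebra on $\cZ$. With respect to it, the \v Cech category of the family
\[
E^\vee\boxtimes F\in\vect(\cZ,(-f_w)\boxplus f_v),\qquad E\in\mathsf A,\quad F\in\mathsf B,
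\]
is isomorphic to $\mathsf A^{\op{op}}\otimes_k\mathsf B$.
\end{lemma}

\begin{proof}
Suppose that $\cC^i$ and $(\cC')^j$ are the direct images of $\cO$ from $U_i$ and $U'_j$. Then $(\cC'')^n$ is the direct image of $\cO$ from $\coprod_{i+j=n}\cZ\times_{\cX\times\cY}(U_i\times U'_j)$, which is an affine scheme flat over $\cZ$. This is property a) of Definition~\ref{def: Cech}. Property b) follows by applying it first for $\cC'$ and then termwise for $\cC$, the double complex lying in the first quadrant.

Put $M=\sHom(E_2,E_1)$ and $N=\sHom(F_1,F_2)$. There are isomorphisms of complexes
\begin{align*}
\Gamma\bigl(\cZ,\cC''\otimes\sHom(E_1^\vee\boxtimes F_1,E_2^\vee\boxtimes F_2)\bigr)
&\cong\Gamma\bigl(\cZ,\cC''\otimes(M\boxtimes N)\bigr)\\
&\cong\Gamma\bigl(\cX\times\cY,(\cC\otimes M)\boxtimes_k(\cC'\otimes N)\bigr)\\
&\cong\Hom_{\mathsf A}(E_2,E_1)\otimes_k\Hom_{\mathsf B}(F_1,F_2).
\end{align*}
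The first is transposition of maps between the $E_i$. The second combines \eqref{eq: box} with the projection formula for $\pi$. The third holds because the terms of $\cC\otimes M$ and $\cC'\otimes N$ are sums of direct images from affine schemes.

The inverse of the composite is given locally by
\[
(c\otimes f)\otimes(c'\otimes g)\mapsto(-1)^{|f||c'|}(c\otimes c')\otimes(f^\vee\boxtimes g).
\]
Both $f\mapsto f^\vee$ and the passage from $\cC$ to $\cC^{\op{op}}$ reverse products, with the Koszul sign. So this map respects units and composition in $\mathsf A^{\op{op}}\otimes_k\mathsf B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
In $\hodgcat$,
\begin{align*}
\mathbf R\!\Hom_c(\Inj(\cX,w),\Inj(\cY,v))
&\cong\mathbf R\!\Hom_c(\widehat{\mathsf A},\widehat{\mathsf B})\\
&\cong\widehat{\mathsf A^{\op{op}}\otimes_k\mathsf B}\\
&\cong\Inj(\cZ,(-f_w)\boxplus f_v).
\end{align*}
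Lemma~\ref{lem: vect generates} and Proposition~\ref{prop: modules} give the first line, and Theorem~\ref{thm: Toen} gives the second. For the third, Theorem~\ref{thm: generation}, applied to $-w$ and $v$, shows that the family of Lemma~\ref{lem: Kunneth} generates. Proposition~\ref{prop: modules}, applied on $\cZ$ to this family, completes the proof.
\end{proof}

\begin{remark}
On the generators $\widetilde E$, the functor attached to a kernel $I$ is the expected integral transform. Indeed, To\"en's equivalence sends the module represented by $E$ to $\Lambda(I)(E,-)$. The factorization $\Phi_I(E)=q_*(p^*E\otimes_{\cS}I)$ has injective components because $q$ is flat. The unit of $\cC$ induces a map of $\mathsf B$-modules $\Lambda(\Phi_I(E))\to\Lambda(I)(E,-)$. It is a quasi-isomorphism, since by Lemma~\ref{lem: Cech} the values of both sides at $F$ receive compatible quasi-isomorphisms from $\Hom(F,\Phi_I(E))=\Hom(E^\vee\boxtimes F,I)$.
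\end{remark}

\begin{thebibliography}{BFK}

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014), 1--111.

\bibitem[DG]{DG} V. Drinfeld, D. Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Fox]{Fox} H.-B. Foxby, \emph{Bounded complexes of flat modules}, J. Pure Appl. Algebra \textbf{15} (1979), 149--172.

\bibitem[Has]{Has} M. Hashimoto, \emph{Acyclicity of complexes of flat modules}, Nagoya Math. J. \textbf{192} (2008), 111--118.

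\bibitem[Hir]{Hir} Y. Hirano, \emph{Relative singular locus and Balmer spectrum of matrix factorizations}, arXiv:1701.02573.

\bibitem[Kel]{Kel} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[KR]{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem[KS]{KS} A. Kundu, B. Sreedhar, \emph{A Hochschild--Kostant--Rosenberg type theorem for coherent matrix factorizations}, arXiv:2609.30018.

\bibitem[LP]{LP} K. Lin, D. Pomerleano, \emph{Global matrix factorizations}, arXiv:1101.5847.

\bibitem[LS]{LS} V. Lunts, O. Schn\"urer, \emph{Matrix factorizations and motivic measures}, arXiv:1310.7640.

\bibitem[Nee]{Nee} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Orl]{Orl} D. Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. \textbf{353} (2012), 95--108.

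\bibitem[PV1]{PV1} A. Polishchuk, A. Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, arXiv:1011.4544.

\bibitem[PV2]{PV2} A. Polishchuk, A. Vaintrob, \emph{Matrix factorizations and cohomological field theories}, arXiv:1105.2903.

\bibitem[Pos]{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\bibitem[Pre]{Pre} A. Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Rou]{Rou} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[SS]{SS} S. Schwede, B. Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\bibitem[Tho]{Tho} R. W. Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65} (1987), 16--34.

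\bibitem[To\"e]{Toe} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667; arXiv:math/0408337.

\end{thebibliography}

\end{document}
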